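\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\depth}{\textnormal{depth}}
\newcommand{\cneg}{c_{\textnormal{neg}}}

\title{The flow--cut gap of planar graphs is greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the multicommodity flow--cut gap of planar graphs, or equivalently their worst-case distortion in $L_1$, is at least $43/20$. The previous lower bound, due to Lee and Raghavendra, was $2$, which is the exact value for series-parallel graphs. We also show that distortion $2$ is insufficient for planar graphs of treewidth three, even if all metrics of negative type are allowed. The proofs use graphs built by repeated gluing, and measure the distance from an embedded vertex to the geodesics joining two poles, a quantity resembling the $\beta$-numbers of David and Schul.
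\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The max-flow min-cut theorem fails when several commodities share a network, and the size of the failure is a question in metric geometry (see Theorem \ref{t:duality} below). Consider an undirected graph with capacities on its edges and demands between pairs of its vertices. Let $\phi$ be the largest number such that $\phi$ times every demand can be routed simultaneously, by fractional flows, within the capacities. Let $\psi$ be the least ratio of the capacity of a cut to the demand that it separates. Then $\phi\leq\psi$. The \emph{flow--cut gap} of a class of graphs is the supremum of $\psi/\phi$ over all networks on graphs in the class.

\begin{thm}[\cite{LLR95,AR98,GNRS04}]\label{t:duality}
The flow--cut gap of a class of graphs is equal to the supremum, over all graphs in the class and all choices of edge lengths, of the least distortion with which the shortest path metric embeds in $L_1$.
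\end{thm}

The planar case has received particular attention. Okamura and Seymour \cite{OS81} showed that there is no gap if all demands have their endpoints on one face. Rao \cite{Rao99} proved the upper bound $O(\sqrt{\log n})$ for planar graphs with $n$ vertices. The assertion that the gap is finite is known as the planar embedding conjecture (see \cite{GNRS04}), and a proof was recently announced by OpenAI \cite{OAI26}. We do not use that result.

Lower bounds have come from the complete bipartite graphs $K_{2,n}$. The graph $K_{2,3}$ gives $4/3$ \cite{OS81}, and letting $n\to\infty$ gives $3/2$ \cite{ADGIR03}; the exact value for each $n$ was computed by Mori \cite{Mo26}. Lee and Raghavendra \cite{LR10} obtained the bound $2$ by recursively replacing the edges of $K_{2,n}$ by copies of $K_{2,n}$. (See \cite{CSW13} for another proof.) All these graphs are series-parallel, and Chakrabarti, Jaffe, Lee and Vincent \cite{CJLV08} proved that every series-parallel graph embeds in $L_1$ with distortion at most $2$. To our knowledge, $2$ has remained the best lower bound for planar graphs (see, e.g., \cite{KLR19}), and it has been open whether planar graphs are any worse than series-parallel ones. We show that they are.

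Our argument has a parallel in the traveling salesman theorem of David and Schul \cite{DS17} for the inverse limits of graphs studied by Laakso \cite{La00} and Cheeger and Kleiner \cite{CK13}. In Hilbert space, visiting a point at a small distance $\beta$ from the middle of a unit segment costs extra length of order $\beta^2$. David and Schul measure $\beta$ against the whole family of monotone geodesics, and find that in their spaces the cost is essentially linear: length controls the multiscale sum of $\beta^p$ for every $p>1$. A similar principle appears in the target space $L_1$, where for a single detour it holds with exponent $1$ and an exact constant (Lemma \ref{l:median}). It lets us move a vertex lying far from all monotone geodesics of a graph onto a geodesic in $L_1$, at a known cost. If this cost is small enough, the new point can replace a middle vertex of $K_{2,n}$ and yields a better bound. We prove all the estimates we need.

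\subsection{Definition of the distortions and notation}

Graphs are finite and connected, have positive edge lengths, and may have parallel edges. We write $d$ for the shortest path metric on the vertices, and also for the distance between sets of vertices.

A metric $\rho$ on a finite set is an \emph{$L_1$ metric} if it embeds isometrically in $L_1$. It has \emph{negative type} if $\sqrt{\rho}$ embeds isometrically in Hilbert space. Every $L_1$ metric has negative type. Both properties pass to subsets, to positive multiples, and to metrics obtained as pointwise limits (see \cite{DL97}).

For a graph $G$, let $c_1(G)$ be the least $D$ for which there is an $L_1$ metric $\rho$ on its vertices with
$$ d\leq\rho\leq Dd. $$
Define $\cneg(G)\leq c_1(G)$ in the same way, using metrics of negative type. For a class of graphs, $c_1$ and $\cneg$ denote suprema over the class. Let $\cP$ be the class of planar graphs, and $\cP_3$ the class of planar graphs of treewidth at most $3$.

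\subsection{Main results}

\begin{thm}\label{t:main}
We have
$$ c_1(\cP)\geq\frac{43}{20}. $$
\end{thm}

By Theorem \ref{t:duality}, for every $c<43/20$ there is therefore a planar network with $\psi>c\,\phi$. We do not determine the exact value of $c_1(\cP)$, and have no reason to think that $43/20$ is sharp.

The bound $2$ of \cite{CJLV08} holds for all graphs of treewidth at most $2$. Our second result says that it fails at the next value of the treewidth, even for planar graphs and a larger class of target metrics.

\begin{thm}\label{t:neg}
We have $\cneg(\cP_3)>2$. In particular, $c_1(\cP_3)>2$.
\end{thm}

Theorem \ref{t:main} is proven in Part \ref{p:one} and Theorem \ref{t:neg} in Part \ref{p:two}. The two parts are independent. The second is shorter, and shows the geometric mechanism without keeping track of constants.

\section{Preliminaries}

\subsection{Basic lemmas}

\begin{definition}
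A \emph{block} is a graph $B$ with two distinct marked vertices $s,t$, called its \emph{poles}, such that the graph $B+st$ obtained by adding an edge between them is planar. The \emph{length} of $B$ is $d(s,t)$. A \emph{monotone geodesic} in $B$ is a shortest path from $s$ to $t$.
\end{definition}

Let $ab$ be an edge of a graph $G$ whose length is $d(a,b)$. To \emph{glue} a block $B$ along $ab$ is to take a new copy of $B$, rescaled to have length $d(a,b)$, and identify its poles with $a$ and $b$. The edge $ab$ is kept, and several blocks may be glued along the same edge.

\begin{lemma}\label{l:glue}
Let $G'$ be obtained by gluing blocks $B_1,\dots,B_N$ along edges of $G$, and let $P_k\subset G$ be the set of poles of $B_k$.
\begin{enumerate}[(a)]
\item The graph $G$ and the rescaled blocks $B_k$ are isometrically embedded in $G'$.
\item If $k\neq l$, $v\in B_k$ and $v'\in B_l$, then
$$ d(v,v')\geq d(v,P_k)+d(P_k,P_l)+d(P_l,v'). $$
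\item If $G$ is planar, then so is $G'$. If $G$ is a block, then so is $G'$, with the same poles. If $G$ and all the graphs $B_k+st$ are in $\cP_3$, then so is $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path can enter or leave $B_k$ only through $P_k$, and the two points of $P_k$ have the same distance in $B_k$ as in $G$. This gives (a) and (b). Identifying two graphs along an edge preserves planarity and any upper bound on the treewidth. Applying this to $G$ (or to $G+st$) and the graphs $B_k+st$ gives (c).
\end{proof}

\begin{definition}
A metric $\rho$ on the vertices of a block is \emph{$D$-taut} if $d\leq\rho\leq Dd$ and $\rho(s,t)=Dd(s,t)$.
\end{definition}

If $\rho$ is $D$-taut, then the triangle inequality shows that
\begin{equation}\label{e:taut}
\rho(x,y)=Dd(x,y)\quad\text{whenever $x$ and $y$ lie on a common monotone geodesic.}
\end{equation}

The next lemma is a soft substitute for the coarse differentiation argument of \cite{LR10}.

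\begin{lemma}\label{l:exist}
Let $B$ be a block.
\begin{enumerate}[(a)]
\item If $D=c_1(\cP)<\infty$, then $B$ has a $D$-taut $L_1$ metric.
\item If $D=\cneg(\cP_3)<\infty$ and $B+st\in\cP_3$, then $B$ has a $D$-taut metric of negative type.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a); the proof of (b) is the same. Given $\eta\in(0,1)$, choose $G\in\cP$ with $c_1(G)>D-\eta$. Delete every edge that is longer than the distance between its endpoints, which does not change the metric. Glue a copy of $B$ along each remaining edge. The resulting graph is planar, and so has an $L_1$ metric $\rho$ with $d\leq\rho\leq Dd$.

Some edge $ab$ of $G$ satisfies $\rho(a,b)>(D-\eta)d(a,b)$. Indeed, otherwise the triangle inequality would give $\rho\leq(D-\eta)d$ on all of $G$, contrary to the choice of $G$. Restrict $\rho$ to the copy of $B$ glued along this edge, and rescale. By Lemma \ref{l:glue}(a), we obtain an $L_1$ metric $\rho_\eta$ on $B$ with $d\leq\rho_\eta\leq Dd$ and $\rho_\eta(s,t)>(D-\eta)d(s,t)$. Any subsequential limit as $\eta\to0$ is $D$-taut.
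\end{proof}

An $L_1$ metric on a finite set is a positive combination of cut semimetrics \cite{DL97}. Thus, for an $L_1$ metric $\rho$ on a block, there are a finite set $\Omega$, a measure $\nu$ giving positive mass to each of its points, and functions $f_v:\Omega\to\{0,1\}$ such that
$$ \rho(v,v')=\|f_v-f_{v'}\|, $$
where $\|\cdot\|$ is the norm of $L_1(\nu)$. Exchanging the values $0$ and $1$ at some points of $\Omega$, we may assume that $f_s=0$. We call this a \emph{cut representation} of $\rho$. The following observation is standard (see \cite{CK10,LR10,CK13}).

\begin{lemma}\label{l:monotone}
In a cut representation of a $D$-taut $L_1$ metric, we have $f_{v_0}\leq f_{v_1}\leq\dots\leq f_{v_k}$ along every monotone geodesic $s=v_0,v_1,\dots,v_k=t$.
\end{lemma}
\begin{proof}
By \eqref{e:taut}, the two sides of the pointwise inequality $\sum_i|f_{v_i}-f_{v_{i-1}}|\geq f_t-f_s$ have the same integral. Hence they are equal, and every increment is nonnegative.
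\end{proof}

\subsection{Examples}

We will use two families of blocks. Let $n\geq2$.

\begin{example}\label{ex:frame}
The \emph{frame} $F_n$ has vertices $s,u,t$, vertices $a_i,b_i$ for $1\leq i\leq n$, and vertices $m_i,z_i,w_i$ for $1\leq i<n$. Its edges are:
\begin{itemize}
\item $su$ and all $b_it$, of length $4$;
\item all $ua_i$ and all $a_ib_i$, of length $2$;
\item edges of length $1$ from $m_i$ to each of $a_i,a_{i+1},b_i,b_{i+1}$;
\item edges of length $1$ from $z_i$ to $a_i,a_{i+1}$, and from $w_i$ to $b_i,b_{i+1}$.
\end{itemize}
Place the vertices in the plane at
\begin{gather*}
s=(0,0),\quad u=(0,4),\quad a_i=(2i,6),\quad b_i=(2i,8),\quad t=(0,12),\\
z_i=(2i+1,6),\quad m_i=(2i+1,7),\quad w_i=(2i+1,8).
\end{gather*}
Straight edges do not cross, and an edge $st$ can be drawn on the left. So $F_n$ is a block. See Figure \ref{f:frame}.

The second coordinate, which we call the \emph{height}, is $1$-Lipschitz. It follows that $F_n$ has length $12$, and that the paths
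$$ s,u,a_i,b_i,t\qquad\text{and}\qquad s,u,a_j,m_i,b_k,t\quad(j,k\in\{i,i+1\}) $$
are monotone geodesics.
\end{example}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.7]
\coordinate (s) at (5,3); \coordinate (u) at (5,4.4); \coordinate (t) at (5,10.2);
\draw (s)--(u);
\foreach \i in {1,2,3,4}{
 \draw (u)--(2*\i,6); \draw (t)--(2*\i,8);
 \draw[line width=2pt] (2*\i,6)--(2*\i,8);}
\foreach \i in {1,2,3}{
 \draw (2*\i,6)--(2*\i+2,8); \draw (2*\i,8)--(2*\i+2,6);
 \draw[dashed] (2*\i,6)--(2*\i+2,6); \draw[dashed] (2*\i,8)--(2*\i+2,8);
 \foreach \y in {6,7,8}{\fill (2*\i+1,\y) circle (2.2pt);}}
\fill (s) circle (2.2pt); \fill (u) circle (2.2pt); \fill (t) circle (2.2pt);
\node[below] at (s) {$s$}; \node[below right] at (u) {$u$}; \node[above] at (t) {$t$};
\node[left] at (2,6) {$a_1$}; \node[left] at (2,8) {$b_1$};
\node[below] at (5,6) {$z_2$}; \node[above] at (5,8) {$w_2$}; \node[right] at (5.05,7) {$m_2$};
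\end{tikzpicture}
\caption{The frame $F_4$, not to scale. Blocks will be glued along the thick edges. The dashed edges lie on no monotone geodesic.}
\label{f:frame}
\end{figure}

\begin{lemma}\label{l:frame}
In $F_n$ we have
\begin{enumerate}[(a)]
\item $d(\{a_i,b_i\},\{a_j,b_j\})\geq 2\min(|i-j|,2)$,
\item $d(w_i,w_j)\geq10$ if $|i-j|\geq5$, and
\item $d(z_i,\{s,t\})=7$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first coordinate is $1$-Lipschitz along paths that avoid $u$ and $t$. In (a) and (b), such a path therefore has length at least $2|i-j|$. By comparing heights, each $a_i$ is at distance at least $2$ from $\{u,t\}$, and each $b_i$ at distance at least $4$. Hence each $w_i$ is at distance at least $5$ from $\{u,t\}$. This takes care of the remaining paths. For (c), both neighbors of $z_i$ are at distance $6$ from each pole.
\end{proof}

\begin{example}\label{ex:bowtie}
The \emph{bow tie} $W_n$ has vertices $s,t,m,z$, and vertices $a_i,b_i,q_{i,k}$ for $i\in\{1,2\}$ and $1\leq k\leq n$. Its edges, all of length $1$, are
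$$ sa_i,\quad a_im,\quad mb_i,\quad b_it,\quad a_iq_{i,k},\quad q_{i,k}b_i,\quad a_iz. $$
Draw the cycle $m,b_1,t,b_2$ above the cycle $s,a_1,m,a_2$. Put $z$ inside the lower cycle, the vertices $q_{1,k}$ on the left, and the vertices $q_{2,k}$ on the right. This shows that $W_n$ is a block. It has length $4$, and the paths $s,a_i,m,b_j,t$ and $s,a_i,q_{i,k},b_i,t$ are monotone geodesics. The sets
$$ \{s,t,a_1,a_2\},\quad\{t,a_1,a_2,m\},\quad\{t,a_i,m,b_i\},\quad\{a_i,b_i,q_{i,k}\},\quad\{a_1,a_2,z\} $$
are the bags of a tree decomposition of $W_n+st$, so $W_n+st\in\cP_3$. We record that
\begin{equation}\label{e:bowtie}
d(q_{1,k},q_{2,l})=4,\qquad d(z,s)=d(z,m)=2,\qquad d(z,t)=4.
\end{equation}
\end{example}

\subsection{Beta numbers}

For $g,h:\Omega\to\{0,1\}$, let $[g,h]$ be the set of $\{0,1\}$-valued functions $q$ with $\min(g,h)\leq q\leq\max(g,h)$. These are the $\{0,1\}$-valued functions that lie on some geodesic from $g$ to $h$ in $L_1(\nu)$. Both parts of the next lemma are classical.

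\begin{lemma}\label{l:median}
Let $g,h,k:\Omega\to\{0,1\}$.
\begin{enumerate}[(a)]
\item $\dist(k,[g,h])=\frac12\left(\|g-k\|+\|k-h\|-\|g-h\|\right)$.
\item If $q_1,\dots,q_N\in[g,h]$, then $\frac1{N^2}\sum_{i,j}\|q_i-q_j\|\leq\frac12\|g-h\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), a nearest point is the pointwise majority of $g,h,k$, and both sides equal $\nu(\{g=h\neq k\})$. In (b), the integrand on the left is $2p(1-p)\leq\frac12$, where $p=\frac1N\sum_i q_i$, and it vanishes where $g=h$.
\end{proof}

Given an $L_1$ metric $\rho$ on a block and a vertex $v$, we define
$$ \beta(v)=\dist(f_v,[f_s,f_t])=\tfrac12\left(\rho(s,v)+\rho(v,t)-\rho(s,t)\right) $$
and
$$ \depth(v)=d(v,\{s,t\})-\beta(v). $$
These do not depend on the cut representation. Unlike the $\beta$-numbers of \cite{DS17}, they are not divided by a diameter, and so they scale like lengths.

\part{The lower bound in $L_1$}\label{p:one}

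In this part we prove Theorem \ref{t:main}. We may assume that $D=c_1(\cP)$ is finite. Until the end of Section \ref{s:mainproof}, a \emph{taut metric} is a $D$-taut $L_1$ metric, for this value of $D$.

\section{The main step: Proposition \ref{p:step}}

\begin{definition}
A block of length $2$ \emph{forces} the number $\lambda$ if, for every taut metric on it, some vertex has depth at least $\lambda$. Let $\Lambda$ be the supremum of the numbers forced by some block.
\end{definition}

A block that forces $\lambda$ supplies a point between the images of its poles which behaves as though it were at distance $\lambda$ from them.

\begin{lemma}\label{l:virtual}
Suppose that $B$ forces $\lambda$. Let $G$ be a block, and glue copies $B_1,\dots,B_N$ of $B$ along edges of $G$ that have length $2$ and lie on monotone geodesics. Write $P_k=\{s_k,t_k\}$ for the poles of $B_k$. Then, for any cut representation of a taut metric on the resulting block, there are functions $q_k\in[f_{s_k},f_{t_k}]$ such that
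$$ \|q_k-q_l\|\geq2\lambda+d(P_k,P_l)\qquad\text{for all }k\neq l. $$
\end{lemma}
\begin{proof}
By \eqref{e:taut} and Lemma \ref{l:glue}(a), the metric restricts to a taut metric on each $B_k$. So there are $v_k\in B_k$ and $q_k\in[f_{s_k},f_{t_k}]$ with
$$ \|f_{v_k}-q_k\|\leq d(v_k,P_k)-\lambda. $$
For $k\neq l$, Lemma \ref{l:glue}(b) gives
$$ \|f_{v_k}-f_{v_l}\|\geq d(v_k,v_l)\geq d(v_k,P_k)+d(P_k,P_l)+d(P_l,v_l). $$
Now apply the triangle inequality.
\end{proof}

\begin{lemma}\label{l:range}
We have $1\leq\Lambda\leq D/2$.
\end{lemma}
\begin{proof}
In a path with two edges of length $1$, the middle vertex has $\beta=0$ in every taut metric. So this path forces $1$.

Now suppose that $B$ forces $\lambda$, and glue $N$ copies of $B$ along a single edge of length $2$. The resulting block has a taut metric by Lemma \ref{l:exist}(a). Lemmas \ref{l:virtual} and \ref{l:median}(b) give $2\lambda(1-1/N)\leq D$. Let $N\to\infty$.
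\end{proof}

Lemma \ref{l:range} already contains the bound $D\geq2$ of \cite{LR10}. The improvement comes from the following way of building one forcing block from another.

\begin{prop}\label{p:step}
If some block forces $\lambda>0$, then every number less than
$$ \frac16\left(\frac{76}{5}+8\lambda-8D\right) $$
is forced by some block.
\end{prop}

The new block is a frame with many copies of the old block glued along each edge $a_ib_i$. The vertices $m_i$ prevent a cut from passing from above one of these edges to below the next. We will see that, as a result, the glued blocks can be kept apart only if the distances $\rho(a_i,a_{i+1})+\rho(b_i,b_{i+1})$ are large on average. The vertices $w_i$ limit the second term, so the first must be large. This leaves little room for the path $a_i,z_i,a_{i+1}$ to make a detour, and so $\beta(z_i)$ is small.

\section{An inequality for a single cut}

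In the following lemma, $e_i$ will record the position of a cut relative to the edge $a_ib_i$, and $x_i$ will record how it divides the blocks glued along that edge.

\begin{lemma}\label{l:cut}
Let $e_1,\dots,e_n\in\{-1,0,1\}$ satisfy $|e_{i+1}-e_i|\leq1$ for $1\leq i<n$. Let $x_1,\dots,x_n$ be real numbers such that $x_i=e_i$ whenever $e_i\neq0$. Then
\begin{equation}\label{e:cut}
\sum_{i,j=1}^n5^{-|i-j|}(1-x_ix_j)\leq\frac32\sum_{i=1}^n(1-|e_i|)+\frac38\sum_{i=1}^{n-1}|e_{i+1}-e_i|+\frac34.
\end{equation}
\end{lemma}
\begin{proof}
Put $r=1/5$, and extend $x$ and $e$ by zero to all of $\bZ$. Let $K$ be convolution with $(r^{|i|})_{i\in\bZ}$ on $\ell_2(\bZ)$. Its Fourier multiplier is the Poisson kernel
$$ \frac{1-r^2}{(1-r)^2+r(2-2\cos\theta)}. $$
Thus $K$ is positive and invertible, and
$$ \langle K^{-1}g,g\rangle=\frac23\sum_{i\in\bZ} g_i^2+\frac5{24}\sum_{i\in\bZ}(g_{i+1}-g_i)^2. $$
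Expanding $\langle K(x-K^{-1}g),x-K^{-1}g\rangle\geq0$ gives
$$ \langle Kx,x\rangle\geq2\langle x,g\rangle-\langle K^{-1}g,g\rangle. $$
Also, $\sum_{j\in\bZ}r^{|j|}=3/2$. Hence, for any $g$ supported in $\{1,\dots,n\}$, the left side of \eqref{e:cut} is at most
\begin{equation}\label{e:dual}
\sum_{i=1}^n\left(\frac32-2x_ig_i+\frac23g_i^2\right)+\frac5{24}\sum_{i\in\bZ}(g_{i+1}-g_i)^2.
\end{equation}

Let $k_i$ be the distance from $i$ to $\{j\in\bZ:e_j=0\}$, and choose
$$ g_i=\tfrac32e_i(1-r^{k_i}). $$
Since $x_i=e_i$ wherever $e_i\neq0$, the $i$th term of the first sum in \eqref{e:dual} is $\frac32r^{2k_i}$. Since $e_i$ and $e_{i+1}$ never have opposite signs, we have $|g_{i+1}-g_i|=\frac32|r^{k_{i+1}}-r^{k_i}|$. This vanishes unless $\{k_i,k_{i+1}\}=\{k-1,k\}$ for some $k\geq1$, in which case
$$ \frac5{24}(g_{i+1}-g_i)^2=\frac5{24}\cdot\frac94\cdot\frac{16}{25}\,r^{2k-2}=\frac32r^{2k-1}. $$

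Each $i\in\{1,\dots,n\}$ with $e_i=0$ thus contributes $3/2$ to the first sum. To count the remaining terms, call a maximal interval of integers on which $e\neq0$ a \emph{run}. On a run together with the two adjacent zeros, each value $k\geq1$ and each consecutive pair of values $\{k-1,k\}$ occurs at most twice. So a run contributes at most
$$ 2\cdot\frac32\sum_{k\geq1}\left(r^{2k-1}+r^{2k}\right)=\frac34. $$
The number of runs is
$$ \frac12\sum_{i\in\bZ}|e_{i+1}-e_i|\leq\frac12\sum_{i=1}^{n-1}|e_{i+1}-e_i|+1, $$
and \eqref{e:cut} follows.
\end{proof}

\section{Horizontal distances and proof of Proposition \ref{p:step}}

Fix a block $B$ that forces $\lambda>0$. Let $G_n$ be the block obtained from $F_n$ by gluing $n$ copies of $B$ along each edge $a_ib_i$. Fix any taut metric $\rho$ on $G_n$, with a cut representation, and set
$$ H_a=\frac1{n-1}\sum_{i=1}^{n-1}\rho(a_i,a_{i+1}),\qquad H_b=\frac1{n-1}\sum_{i=1}^{n-1}\rho(b_i,b_{i+1}). $$
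In this section, $o(1)$ denotes a quantity that depends only on $n$, $\lambda$ and $D$, and tends to $0$ as $n\to\infty$.

\begin{lemma}\label{l:lower}
We have $H_a+H_b\geq\frac{32}{5}+16\lambda-8D-o(1)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{l:virtual} and \ref{l:frame}(a), there are functions $q_{i,k}\in[f_{a_i},f_{b_i}]$, for $1\leq i,k\leq n$, such that
\begin{equation}\label{e:sep}
\|q_{i,k}-q_{j,l}\|\geq2\lambda+2\min(|i-j|,2)\qquad\text{whenever }(i,k)\neq(j,l).
\end{equation}
Define functions on $\Omega$ by
$$ e_i=f_{a_i}+f_{b_i}-1,\qquad x_i=\frac1n\sum_{k=1}^n(2q_{i,k}-1). $$
We will estimate the quantity
$$ I=\frac1n\sum_{i,j=1}^n5^{-|i-j|}\int(1-x_ix_j)\,d\nu $$
from both sides.

The functions $q_{i,k}$ take values in $\{0,1\}$, so
$$ 1-x_ix_j=\frac2{n^2}\sum_{k,l=1}^n|q_{i,k}-q_{j,l}|. $$
By \eqref{e:sep}, the integral of this is at least $4\lambda+4\min(|i-j|,2)$ if $i\neq j$, and at least $4\lambda(1-1/n)$ if $i=j$. Since
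$$ \sum_{j\in\bZ}5^{-|j|}=\frac32\qquad\text{and}\qquad\sum_{j\in\bZ}5^{-|j|}\min(|j|,2)=\frac35, $$
we obtain
\begin{equation}\label{e:Ilower}
I\geq6\lambda+\frac{12}{5}-o(1).
\end{equation}

Next we check the hypotheses of Lemma \ref{l:cut} at each point of $\Omega$. Where $e_i\neq0$, the functions $f_{a_i}$ and $f_{b_i}$ agree. Every $q_{i,k}$ then takes the same value, and $x_i=e_i$. Moreover, Lemma \ref{l:monotone} gives
$$ f_{a_i}\leq f_{m_i}\leq f_{b_{i+1}}\qquad\text{and}\qquad f_{a_{i+1}}\leq f_{m_i}\leq f_{b_i}. $$
This rules out $\{e_i,e_{i+1}\}=\{-1,1\}$. So \eqref{e:cut} holds at every point of $\Omega$.

Where $f_t=0$, Lemma \ref{l:monotone} shows that all $x_i$ equal $-1$, and the left side of \eqref{e:cut} vanishes. We therefore need only integrate \eqref{e:cut} over $\{f_t=1\}$, which has measure $\rho(s,t)=12D$. We have
$$ \int(1-|e_i|)\,d\nu=\rho(a_i,b_i)=2D $$
and
$$ \int|e_{i+1}-e_i|\,d\nu\leq\rho(a_i,a_{i+1})+\rho(b_i,b_{i+1}). $$
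Hence
\begin{equation}\label{e:Iupper}
I\leq3D+\frac38(H_a+H_b)+\frac{9D}{n}.
\end{equation}
The lemma follows from \eqref{e:Ilower} and \eqref{e:Iupper}.
\end{proof}

\begin{lemma}\label{l:upper}
We have $H_b\leq6D-10+o(1)$.
\end{lemma}
\begin{proof}
Both edges at $w_i$ have length $1$. By Lemma \ref{l:median}(a), there is therefore a function $g_i\in[f_{b_i},f_{b_{i+1}}]$ with
$$ \|f_{w_i}-g_i\|\leq D-\tfrac12\rho(b_i,b_{i+1}). $$
By Lemma \ref{l:monotone}, every $g_i$ lies in $[f_u,f_t]$, and by \eqref{e:taut} we have $\|f_u-f_t\|=8D$. The triangle inequality and Lemma \ref{l:median}(b) now give
$$ \frac1{(n-1)^2}\sum_{i,j=1}^{n-1}\rho(w_i,w_j)\leq4D+2\left(D-\tfrac12H_b\right)=6D-H_b. $$
The left side is at least $10-o(1)$, by Lemma \ref{l:frame}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Lemmas \ref{l:lower} and \ref{l:upper} give
$$ H_a\geq\frac{82}{5}+16\lambda-14D-o(1). $$
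Choose $i$ with $\rho(a_i,a_{i+1})\geq H_a$. By Lemma \ref{l:monotone}, $[f_{a_i},f_{a_{i+1}}]\subset[f_s,f_t]$. Hence Lemma \ref{l:median}(a) yields
$$ \beta(z_i)\leq\dist(f_{z_i},[f_{a_i},f_{a_{i+1}}])\leq D-\tfrac12H_a. $$
By Lemma \ref{l:frame}(c),
$$ \depth(z_i)\geq7-D+\tfrac12H_a\geq\frac{76}{5}+8\lambda-8D-o(1). $$
The error term does not depend on $\rho$, and $G_n$ has length $12$. Rescaling $G_n$ by the factor $1/6$ and taking $n$ large proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:mainproof}

By Lemma \ref{l:range}, $\Lambda$ is finite and at least $1$. Apply Proposition \ref{p:step} to a sequence of forced numbers tending to $\Lambda$. This gives
$$ 6\Lambda\geq\frac{76}{5}+8\Lambda-8D. $$
Therefore
$$ 8D\geq\frac{76}{5}+2\Lambda\geq\frac{86}{5}, $$
and $D\geq43/20$. \qed

\part{Negative type}\label{p:two}

In this part we prove Theorem \ref{t:neg}. Cut representations are no longer available, and we use Euclidean identities in their place.

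\section{Identities in Hilbert space}

For vectors in a Hilbert space and $\theta\in[0,1]$, we have
\begin{equation}\label{e:h1}
|x-(1-\theta)y-\theta y'|^2=(1-\theta)|x-y|^2+\theta|x-y'|^2-\theta(1-\theta)|y-y'|^2
\end{equation}
and
\begin{equation}\label{e:h2}
\begin{split}
|x+x'-y-y'|^2={}&|x-y|^2+|x-y'|^2+|x'-y|^2+|x'-y'|^2\\
&-|x-x'|^2-|y-y'|^2.
\end{split}
\end{equation}
For a list $X=(x_1,\dots,x_n)$, let $\bar x$ be its mean and let $V(X)=\frac1n\sum_k|x_k-\bar x|^2$. Then, for any vector $c$ and any other such list $Y$,
\begin{equation}\label{e:h3}
V(X)=\frac1{2n^2}\sum_{k,l}|x_k-x_l|^2=\frac1n\sum_k|x_k-c|^2-|\bar x-c|^2
\end{equation}
and
\begin{equation}\label{e:h4}
\frac1{n^2}\sum_{k,l}|x_k-y_l|^2=V(X)+V(Y)+|\bar x-\bar y|^2.
\end{equation}
All four identities follow by expanding the squares.

\section{Proof of Theorem \ref{t:neg}}

Suppose that $D=\cneg(\cP_3)\leq2$. Glue $n$ copies of the bow tie $W_n$ along a single edge $st$ of length $4$. By Lemmas \ref{l:glue}(c) and \ref{l:exist}(b), the resulting block has a $D$-taut metric $\rho$ of negative type. We identify its vertices with vectors in a Hilbert space, so that $\rho(x,y)=|x-y|^2$. Below, $o(1)$ depends only on $n$.

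We first work within one copy of $W_n$. For $i\in\{1,2\}$, let $c_i=(a_i+b_i)/2$, and let $Q_i=(q_{i,1},\dots,q_{i,n})$, with mean $\bar q_i$. By \eqref{e:taut} and \eqref{e:h1}, $|q_{i,k}-c_i|^2=D/2$ for all $k$. Distinct members of $Q_i$ have $\rho$-distance at least $2$, so \eqref{e:h3} gives
$$ 1-\frac1n\leq V(Q_i)=\frac D2-|\bar q_i-c_i|^2. $$
As $n$ is arbitrary, $D=2$. Consequently,
\begin{equation}\label{e:centered}
V(Q_i)\leq1\qquad\text{and}\qquad|\bar q_i-c_i|^2\leq\frac1n.
\end{equation}

\begin{lemma}\label{l:stretched}
In each copy of $W_n$, we have $\rho(a_1,a_2)\geq4-o(1)$.
\end{lemma}
\begin{proof}
By \eqref{e:bowtie}, \eqref{e:h4} and \eqref{e:centered}, we have $|\bar q_1-\bar q_2|^2\geq2$, and hence $|c_1-c_2|^2\geq2-o(1)$. By \eqref{e:taut}, $\rho(a_i,b_j)=4$ for all $i,j$. So \eqref{e:h2} gives
$$ 4|c_1-c_2|^2=\rho(a_1,a_2)+\rho(b_1,b_2). $$
Finally, $\rho(b_1,b_2)\leq2d(b_1,b_2)=4$.
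\end{proof}

\begin{lemma}\label{l:trapped}
In each copy of $W_n$, we have $|z-\frac34s-\frac14t|^2\leq\frac32+o(1)$.
\end{lemma}
\begin{proof}
By \eqref{e:taut}, $\rho(s,a_i)=\rho(a_i,m)=2$ and $\rho(s,m)=4$. Also, $\rho(z,a_i)\leq2$. Using Lemma \ref{l:stretched} in \eqref{e:h2} and \eqref{e:h1}, we find that
$$ |a_1+a_2-s-m|^2=4-\rho(a_1,a_2)\leq o(1) $$
and
$$ \left|z-\tfrac12(a_1+a_2)\right|^2\leq2-\tfrac14\rho(a_1,a_2)\leq1+o(1). $$
Thus $|z-\frac12(s+m)|^2\leq1+o(1)$. By \eqref{e:h1}, this means that
$$ \rho(z,s)+\rho(z,m)\leq4+o(1). $$
Each term is at least $2$ by \eqref{e:bowtie}, so each is at most $2+o(1)$. Since $\rho$ is a metric, $\rho(z,t)\leq\rho(z,m)+\rho(m,t)\leq6+o(1)$. Now \eqref{e:h1}, with $\theta=1/4$ and $\rho(s,t)=8$, gives
\[ \left|z-\tfrac34s-\tfrac14t\right|^2\leq\tfrac34\cdot2+\tfrac14\cdot6-\tfrac3{16}\cdot8+o(1)=\tfrac32+o(1).\qedhere \]
\end{proof}

Let $Z$ be the list of the vertices $z$ of the $n$ copies of $W_n$. All copies have the same poles, so Lemma \ref{l:trapped} and \eqref{e:h3} give
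$$ V(Z)\leq\tfrac32+o(1). $$
On the other hand, by \eqref{e:bowtie} and Lemma \ref{l:glue}(b), distinct members of $Z$ have $\rho$-distance at least $4$. Hence $V(Z)\geq2(1-1/n)$. For large $n$ this is a contradiction, and Theorem \ref{t:neg} is proven. \qed

\end{document}
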